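\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\serve}{\mathsf{serve}}
\newcommand{\cover}{\mathsf{cover}}
\newcommand{\seed}{\mathsf{seed}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\up}{up}

\title{A single-exponential algorithm for delta-matroid triangle cover\\ with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear delta-matroids generalize linear matroids and the matchable vertex sets of a graph. Pairing constraints over them are tractable, while constraints on triples are W[1]-hard when parameterized by the solution size. \textsc{Delta-matroid Triangle Cover} lies between these cases: it asks for a feasible set of size $k$ that is contained in a union of disjoint triples from a given collection. Eiben, Koana and Wahlström solved it in $O^*(k^{O(k)})$ time and asked whether $O^*(2^{O(k)})$ is possible.

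We answer this question with a randomized $O^*(2^{O(k)})$-time algorithm, with no restriction on the rank of the delta-matroid or the characteristic of the field. The main tool is a representative sets statement for Pfaffians, which locates a small part of a solution without guessing how the rest is arranged. As an application, we solve \textsc{Cluster Subgraph} parameterized above the matching number in $O^*(2^{O(k)})$ time, again improving on $O^*(k^{O(k)})$.
\end{abstract}

\section{Introduction}

A \emph{delta-matroid}, in the sense of Bouchet~\cite{Bouchet}, is a pair $D=(V,\cF)$, where $\cF$ is a non-empty family of \emph{feasible} subsets of $V$ such that
\[
  \text{for all } F,F'\in\cF \text{ and } x\in F\Delta F' \text{, some } y\in F\Delta F' \text{ satisfies } F\Delta\{x,y\}\in\cF .
\]
It is \emph{linear} if there are a skew-symmetric matrix $A$ and a set $S\subseteq V$ such that $F$ is feasible exactly when the principal submatrix $A[F\Delta S]$ is non-singular. Examples are the bases of a linear matroid and the vertex sets of the matchings of a graph.

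Linear matroids are a standard tool for FPT algorithms, through representative sets~\cite{Marx,FLPS} and determinantal sieving~\cite{EKWsieve}. These methods first truncate the matroid to a rank bounded by the parameter, and delta-matroids have no such operation. Eiben, Koana and Wahlström~\cite{EKW} showed that this changes the complexity of basic problems. A feasible union of $k$ prescribed pairs can be found in randomized polynomial time~\cite{KW}, but the same question for triples is W[1]-hard.

\subsection{Delta-matroid triangle cover with applications}

The problem becomes tractable again if the triples only have to cover the feasible set. In \textsc{Delta-matroid Triangle Cover}, the input is a represented linear delta-matroid $D=(V,\cF)$, a collection $\cT\subseteq\binom V3$ of \emph{triangles}, and an integer $k$. We seek a set $F\in\cF$ with $|F|=k$ that is contained in the union of pairwise disjoint triangles. Eiben et al.~\cite{EKW} gave a randomized $O^*(k^{O(k)})$-time algorithm, and proved that covering by sets of size four is W[1]-hard. Their first open question is whether the running time can be made single-exponential. We show that it can.

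\begin{restatable}{theorem}{thmmain}\label{thm:main}
There is a randomized $O^*(2^{O(k)})$-time algorithm for \textsc{Delta-matroid Triangle Cover} on linear delta-matroids.
\end{restatable}

The problem was motivated by \textsc{Cluster Subgraph}, which asks whether a graph $G$ contains vertex-disjoint cliques with at least $\ell$ edges in total. This can be decided in $O^*(9^\ell)$ time~\cite{GK}. The matching number $\MM(G)$ is a lower bound on the optimum, and Eiben et al.\ obtained time $O^*(k^{O(k)})$ for the smaller parameter $k=\ell-\MM(G)$. Their reduction itself creates $k^{O(k)}$ instances. We avoid this loss by proving Theorem~\ref{thm:main} for a labelled version of the problem.

\begin{restatable}{theorem}{thmcluster}\label{thm:cluster}
There is a randomized $O^*(2^{O(k)})$-time algorithm for \textsc{Cluster Subgraph}, where $k=\ell-\MM(G)$.
\end{restatable}

To our knowledge, the bounds of~\cite{EKW} were the best known for both problems. A running time of $O^*(2^{o(k)})$ for either problem would give a subexponential algorithm for \textsc{3-SAT}. For the first, take $\cF=\{V\}$ and use the reduction to \textsc{Partition into Triangles} in~\cite{RKB}. For the second, use $k\le|E(G)|$ and the reduction to \textsc{Cluster Deletion} in~\cite{KU}.

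\paragraph*{A brief technical outline.}
As in~\cite{EKW}, pairing constraints suffice for a triangle that has at most two vertices in $F$, or that has a vertex which could be covered in another way. Call the remaining triangles hard, and consider a solution with as few of them as possible. We construct a random partition of the vertices such that the hard triangles fill a union of its blocks. We know neither which blocks are used nor how they are divided into triangles. Guessing the division of a block of size $t$ costs about $\log t$ bits per vertex, which is too much.

For large blocks, we find out which ones are used without guessing any division. Roughly, if the division can be described with $O(\log\nu)$ bits per vertex, then our representative sets statement (Theorem~\ref{thm:rep}) locates $k/\log\nu$ vertices of a solution at a cost of $2^{O(k)}$. This reduces the size of the unknown blocks from $\nu$ to $\log\nu$. We can afford this step only a constant number of times. After three steps, however, the remaining blocks have so few isomorphism types that isomorphic blocks can be treated as one. Much of the combinatorial work goes into controlling the triangles that have a vertex outside their block.

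\subsection{Further related work}

Geelen, Iwata and Murota~\cite{GIM} solved the parity problem for linear delta-matroids. The Pfaffian formulation that we use is that of Koana and Wahlström~\cite{KW}. From Eiben et al.~\cite{EKW} we take the plan of reducing to a colorful pairing problem, the idea of vertices that can always be covered afterwards, and the treatment of \textsc{Cluster Subgraph} by a $K_4$-packing and the dual matching delta-matroid.

Choosing representatives as a basis of a vector space goes back to Lovász~\cite{Lovasz}. Wahlström~\cite{Wahlstrom} extended this to polynomials of bounded degree and obtained representative sets statements for delta-matroids. The dimension bound in Theorem~\ref{thm:rep} is inspired by Kayal's analysis of low-order derivatives of powers of low-degree polynomials~\cite{Kayal}. We also use color coding~\cite{AYZ}, random separation~\cite{CCC} and elimination forests (see~\cite{NO}). Our closed sets are known as stopping sets in coding theory~\cite{DPTRU}.

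\paragraph*{Organization.}
Section~\ref{sec:background} recalls facts about Pfaffians, and Section~\ref{sec:selection} develops the algebraic tools. Theorems~\ref{thm:main} and~\ref{thm:cluster} are proved in Sections~\ref{sec:cover} and~\ref{sec:cluster}. Section~\ref{sec:conclusion} lists open questions.

\paragraph*{Preliminaries.}
The notation $O^*$ hides factors polynomial in the input size. The parts of a partition may be empty. As in~\cite{EKW}, we assume that arithmetic in the field $\F$ takes polynomial time, and we pass to a sufficiently large extension field when needed. Polynomials are tested for being non-zero by random evaluation~\cite{Schwartz,Zippel}. The algorithms of Theorems~\ref{thm:main} and~\ref{thm:cluster} never accept a no-instance, and they accept a yes-instance with probability at least $1/2$.

\section{Background on delta-matroids}\label{sec:background}

Skew-symmetric matrices have zero diagonal throughout, also in characteristic~2. From a representation of $D=(V,\cF)$ one can compute in polynomial time a \emph{contraction representation} of its dual~\cite{KW}. This is a skew-symmetric matrix $A$, indexed by $V\cup V^+$ for an auxiliary set $V^+$, such that
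\begin{equation}\label{eq:rep}
  F\in\cF \iff \Pf A[(V\setminus F)\cup V^+]\neq 0 .
\end{equation}
Conversely, every non-empty family defined by~\eqref{eq:rep} is a linear delta-matroid, and a representation can be computed in polynomial time. Here $\Pf$ is the Pfaffian, a signed sum over the perfect matchings of the index set. It satisfies $(\Pf A)^2=\det A$ and can be computed in polynomial time. We need two standard identities (see~\cite[Section 7.3]{Murota}).

\begin{lemma}\label{lem:pf}
Let $M,M'$ be skew-symmetric matrices with the same index set.
\begin{enumerate}
\item[(a)] $\Pf(M+M')=\sum_I\pm\Pf M[I]\cdot\Pf M'[\bar I]$, where $I$ ranges over all sets of indices, $\bar I$ is its complement, and the sign depends only on $I$.
\item[(b)] If $M$ is non-singular, then $\Pf\begin{pmatrix}M&B\\-B^T&O\end{pmatrix}=\Pf M\cdot\Pf(B^TM^{-1}B)$.
\end{enumerate}
\end{lemma}

\section{Selection problems over linear delta-matroids}\label{sec:selection}

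A \emph{selection system} consists of a linear delta-matroid $D=(V,\cF)$, an integer $k$, weights $w\colon V\to\mathbb Z$, a set $\Omega$ of \emph{tokens}, a set $\Sigma$ of \emph{symbols}, and a list of \emph{items}. An item $\iota$ \emph{serves} a set $S_\iota\subseteq V$ with $|S_\iota|\le2$, and has a token set $C_\iota\subseteq\Omega$. It is \emph{single} if $|S_\iota|=1$. A single item also has a \emph{guard} $G_\iota\subseteq\Sigma$ with $|G_\iota|\le2$, which may be empty.

A \emph{selection} is a set of items such that
\begin{itemize}
\item the served sets partition a feasible set $F$ with $|F|=k$ and $w(F)=0$, and
\item the token sets partition $\Omega$.
\end{itemize}
It \emph{obeys} a set $\sigma\subseteq\Sigma$ if all its guards are contained in $\sigma$. In this section, $s$ denotes the size of the system, with weights written in unary.

\subsection{A generating function for selections}

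Suppose that some single items are designated as \emph{seeds}, and fix integers $0\le j\le m\le k$. The elements of $[m]$ are called \emph{ports}. Ports $1,\dots,j$ accept seeds, and the other ports accept the other single items. An \emph{arrangement} is a set of items together with a bijection from its single items to the ports, in which every item is accepted by its port.

We introduce a variable $z_\iota$ for each item that is not single, a variable $z_{\iota,p}$ for each single item $\iota$ and port $p$ accepting it, and a variable $\xi_g$ for each $g\in\Sigma$. Write $\xi^G=\prod_{g\in G}\xi_g$. The \emph{monomial} of an arrangement is the product of its $z$-variables and of $\xi^{G_\iota}$ over its single items. Its $z$-part determines the arrangement.

Let $A$ be as in~\eqref{eq:rep}, and let $e_v$ denote unit vectors. Obtain $M$ from $A$ by adding $z_\iota(e_ue_v^T-e_ve_u^T)$ for every item with $S_\iota=\{u,v\}$. Let $B$ be the matrix with one column for each port $p$, equal to the sum of $z_{\iota,p}\,\xi^{G_\iota}e_v$ over the items $\iota$ accepted by $p$, where $S_\iota=\{v\}$. Put
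\[
  \Psi(z,\xi)=\Pf\begin{pmatrix}M&B\\-B^T&O\end{pmatrix}\prod_{\iota\,:\,S_\iota=\emptyset}(1+z_\iota).
\]
We write $\theta\circ z$ for the coordinatewise product.

\begin{lemma}\label{lem:gf}
In time $2^{|\Omega|}s^{O(1)}$ one can compute scalars $c_a$ and vectors $\theta_a$ over $\F$ such that the monomials of
\[
  f(z,\xi)=\sum_a c_a\Psi(\theta_a\circ z,\xi)
\]
are exactly the monomials of the arrangements of selections.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:pf}(a), with one summand being $A$ padded by zeros. This shows that $\Psi$ is the sum of the monomials of all arrangements with disjoint served sets. The coefficient is $\pm\Pf A[(V\setminus F)\cup V^+]$, where $F$ is the union of the served sets, so it is non-zero exactly when $F$ is feasible.

For $Y\subseteq\Omega$, multiply the $z$-variables of $\iota$ by $\alpha^{|C_\iota|}\beta^{|S_\iota|}\gamma^{w(S_\iota)}$ if $C_\iota\subseteq Y$, and by zero otherwise. Summing over $Y$ with signs $(-1)^{|\Omega\setminus Y|}$ keeps the arrangements whose tokens cover $\Omega$. Let $f$ be the coefficient of $\alpha^{|\Omega|}\beta^k\gamma^0$ in this sum. By interpolation, it is a linear combination of the values of the sum at $s^{O(1)}$ triples of non-zero scalars.
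\end{proof}

A first consequence is a variant of the algorithm for \textsc{Colorful Delta-matroid Matching} in~\cite{EKW}.

\begin{corollary}\label{cor:find}
If a selection exists, then one can be found with high probability in time $2^{|\Omega|}s^{O(1)}$.
\end{corollary}
\begin{proof}
Use no seeds, set every $\xi_g$ to $1$, and test whether $f\ne0$ for some $m\le k$. Then delete items one at a time, as long as a selection remains.
\end{proof}

\subsection{Representative sets of seeds}

In our application the right set $\sigma$ is unknown, and there are too many candidates to try. The next theorem finds the seeds of a selection without knowing $\sigma$.

\begin{theorem}\label{thm:rep}
Consider a selection system in which every selection contains exactly $j$ seeds, and let $N=\sum_{t\le4j}\binom{|\Sigma|}{t}$. In randomized time $2^{O(k+|\Omega|)}(Ns)^{O(1)}$ one can compute a list $\cL$ of sets of seeds with the following property. For every fixed $\sigma\subseteq\Sigma$ that is obeyed by some selection, with probability at least $1/2$ there is a selection that obeys $\sigma$ and whose set of seeds is in $\cL$.
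\end{theorem}
\begin{proof}
We treat each $m$ with $j\le m\le k$ separately and join the lists. Take $f$ from Lemma~\ref{lem:gf}, and let $f_\sigma$ be the result of substituting the indicator vector of $\sigma$ for $\xi$. Its monomials correspond to the arrangements of selections that obey $\sigma$. Substitute random field elements for all $z$-variables except those of the seeds. From now on, $z$ denotes the remaining variables. For a fixed $\sigma$, a non-zero $f_\sigma$ stays non-zero with high probability.

\emph{Removing the large matrix.}
In each summand of $f$, the block $M$ is now a matrix over $\F$. We may assume that its order is even. If it is not, add a zero row and column to $M$, and add the corresponding unit vector as a last column of $B$; this changes at most the sign of the Pfaffian. Fix a non-singular skew-symmetric matrix $E$ of the same order, and replace $M$ by $M+\epsilon E$. Since $\Pf(M+\epsilon E)$ is a non-zero polynomial in $\epsilon$, we can recover the value of the summand at $\epsilon=0$ by interpolation from values at which $M+\epsilon E$ is non-singular. By Lemma~\ref{lem:pf}(b), we obtain an expression
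\[
  f=\sum_{a=1}^{R}c'_a\Pf Q_a,\qquad R\le2^{|\Omega|}s^{O(1)},
\]
where $c'_a\in\F$ and $Q_a$ is skew-symmetric of order at most $k+1$. Each entry $Q_a[p,q]$ is bilinear in columns $p$ and $q$ of the scaled matrix $B$. In particular, it has degree at most four in $\xi$.

\emph{Separating the seeds.}
Write $Q_a=Q'_a+Q''_a$, where $Q''_a$ keeps the entries with $p,q>j$ and $Q'_a$ keeps the others. By Lemma~\ref{lem:pf}(a),
\begin{equation}\label{eq:split}
  f=\sum_a\sum_{I\supseteq[j]}\pm c'_a\Pf Q'_a[I]\cdot\Pf Q''_a[\bar I].
\end{equation}
The factor $\Pf Q''_a[\bar I]$ does not involve $z$. Every non-zero entry of $Q'_a$ has an index in $[j]$, so a term of $\Pf Q'_a[I]$ is a product of at most $j$ entries, and it has degree at most $4j$ in $\xi$. Reduce $\Pf Q'_a[I]$ by the rules $\xi_g^2=\xi_g$, and view it as a polynomial in $\xi$ with $N$ coefficients. Let $H(z)$ be the vector of all these coefficients, over all $a$ and all $I\supseteq[j]$. Its length is $d\le R2^{k+1}N$. It is linear in the variables of each of the first $j$ ports, so
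\[
  H(z)=\sum_b z^bH_b,\qquad H_b\in\F^d,
\]
where $b$ ranges over the $j$-tuples of seeds and $z^b=\prod_{p\le j}z_{b_p,p}$.

By~\eqref{eq:split}, for every $\sigma$ there is a linear functional $\lambda_\sigma$ on $\F^d$ with $f_\sigma=\sum_bz^b\lambda_\sigma(H_b)$. Choose a set $\cB$ of at most $d$ tuples whose vectors span all the vectors $H_b$. If $f_\sigma\neq0$, then $\lambda_\sigma(H_b)\ne0$ for some $b\in\cB$. Hence $z^b$ occurs in $f_\sigma$, and $b$ lists the seeds of a selection that obeys $\sigma$. We output the underlying sets of the tuples in $\cB$.

\emph{Computing $\cB$.}
We can evaluate $H$ at a given point in time $(ds)^{O(1)}$. Indeed, we compute all principal Pfaffians of each $Q'_a$ by row expansion, and each of them has at most $N$ coefficients. Start with $\cB=\emptyset$, and test whether $H(z)$ is a non-zero polynomial modulo the span of $\{H_b\mid b\in\cB\}$. If it is, set variables to zero one at a time, as long as it stays non-zero. A single monomial $z^b$ remains. We add $b$ to $\cB$ and repeat. The span grows each time, so there are at most $d$ iterations.
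\end{proof}

\section{Single-exponential algorithm for delta-matroid triangle cover}\label{sec:cover}

We solve a more general problem, \textsc{Labelled Triangle Cover}. In addition to $D$, $\cT$ and $k$, the input contains a set $\Lambda$ of \emph{labels} and a list of \emph{pieces} $(B,C)$, with vertex set $B\subseteq V$ and label set $C\subseteq\Lambda$. Every piece has $|B|\le2$ or $B\in\cT$, and $(T,\emptyset)$ is a piece for every $T\in\cT$. A \emph{solution} is a feasible set $F$ of size $k$, together with a set $\cP$ of vertex-disjoint pieces that cover $F$ and whose label sets partition $\Lambda$. Let $\kappa=k+|\Lambda|$, and assume that $\kappa\ge1$.

\begin{theorem}\label{thm:labelled}
There is a randomized $O^*(2^{O(\kappa)})$-time algorithm for \textsc{Labelled Triangle Cover}.
\end{theorem}

We describe one run of the algorithm on a yes-instance. It has a constant number of random steps, and we analyze each step assuming that the earlier ones succeeded. To \emph{guess} an object is to choose it at random among $O^*(2^{O(\kappa)})$ candidates. A run that meets an inconsistency or exceeds its time bound is aborted, and any solution found is verified. We repeatedly use the fact that a random map $[m]\to[m]$ is a bijection with probability $m!/m^m\ge e^{-m}$.

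\subsection{Easy and hard pieces}

In a solution $(F,\cP)$, a piece is \emph{full} if it has three vertices in $F$. A \emph{spare} for it is a triangle $\{v,p,q\}$ such that $v$ lies in this piece and $p,q$ lie in no piece of $\cP$. We call $\{p,q\}$ the \emph{petal} of the spare. A \emph{plan} is a solution together with one spare for each of some of its full pieces, such that the petals are pairwise disjoint. The full pieces left without a spare are \emph{hard}.

Let $h$ be the minimum number of hard pieces over all plans. Fix a plan with $h$ hard pieces, the \emph{target}. We may assume that each of its pieces meets $F$ or has a label, so it has at most $\kappa$ pieces. Let $U$ be the union of its hard pieces. Then $|U|=3h\le k$.

Guess $h$, and partition $V$ at random into $V_0,V_1,V_2$. With probability $2^{-O(\kappa)}$, the set $U$ lies in $V_0$, the other pieces of the target lie in $V_1$, and its petals lie in $V_2$. Guess the number $u\le4\kappa$ of vertices in these other pieces and petals. Take a random map $\eta\colon V_1\cup V_2\to[u]$; it is bijective on these vertices with probability at least $e^{-u}$. (If $u=0$, let $V_0=V$.) We create two kinds of \emph{easy items}, with tokens in $[u]\cup\Lambda$.
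\begin{enumerate}
\item[(i)] For every piece $(B,C)$ with $B\subseteq V_1$ and $\eta$ injective on $B$, and every $S\subseteq B$ with $|S|\le2$, there is an item that serves $S$ and has tokens $\eta(B)\cup C$.
\item[(ii)] For every triangle $\{v,p,q\}$ with $v\in V_1$, $p,q\in V_2$ and $\eta(p)\ne\eta(q)$, there is an item that serves $v$ and has tokens $\eta(p),\eta(q)$.
\end{enumerate}
The target is encoded as follows. A piece that is not full gives one item of the first kind. A full piece with a spare $\{v,p,q\}$ gives an item of the second kind serving $v$, and an item of the first kind serving its other two vertices. Together these items use every token of $[u]$ once.

A set $F_0\subseteq V_0$ is \emph{closed} if no triangle contained in $V_0$ meets $F_0$ in exactly one vertex.

\begin{lemma}\label{lem:easy}
Let $F\subseteq V_0\cup V_1$ be feasible of size $k$, and suppose that $F_0=F\cap V_0$ has size $3h$. Suppose also that
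\begin{itemize}
\item $F\cap V_1$ is partitioned by the served sets of some easy items with disjoint token sets,
\item $F_0$ is covered by a set $\cP_0$ of disjoint pieces within $V_0$, each of which meets $F_0$, and
\item the labels of these items and pieces partition $\Lambda$.
\end{itemize}
Then a solution can be constructed in polynomial time, and $F_0$ is closed. In particular, $U$ is closed.
\end{lemma}
\begin{proof}
Let $\cP_1$ consist of the pieces of the items of the first kind. They are disjoint because their tokens are. Let $\cP_2$ consist of the triangles, with empty label sets, of those items of the second kind whose served vertex is not covered by $\cP_1$. The items of the second kind serve distinct vertices and have disjoint petals. Hence $\cP_0\cup\cP_1\cup\cP_2$ gives a solution.

No piece of $\cP_2$ is full. A full piece of $\cP_1$ has a vertex that its own item does not serve. This vertex is served by an item of the second kind, whose triangle is then a spare. We thus have a plan in which all hard pieces belong to $\cP_0$. There are at least $h$ of them, so they partition $F_0$, and $\cP_0$ contains no other piece. A triangle within $V_0$ that meets $F_0$ in exactly one vertex would now be a further spare, contradicting the minimality of $h$.
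\end{proof}

\subsection{Blocks}

Let $X$ be a uniformly random subset of $V_0$. We partition $V_0\setminus X$ into \emph{blocks}, starting from singletons. First, as long as some triangle has one vertex in $X$ and its other vertices in two different blocks, merge these two blocks. Then, as long as some triangle meets three different blocks, merge these three. At the end, every triangle within $V_0\setminus X$ has two vertices in a common block.

\begin{lemma}\label{lem:blocks}
With probability at least $4^{-k}$, the set $U$ is a union of blocks.
\end{lemma}
\begin{proof}
Join $a,b\in U$ if $\{a,b,x\}\in\cT$ for some $x\in V_0\setminus U$. Take a maximal spanning forest of this graph, and choose one such $x$ for each of its edges. With probability at least $4^{-k}$, the set $X$ contains the chosen vertices and avoids $U$. Assume this. Since $U$ is closed, the first phase never merges a block inside $U$ with a block outside $U$. After this phase, every triangle within $V_0$ that has exactly two vertices in $U$ has them in one block. So each triangle used in the second phase is contained in $U$ or disjoint from it.
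\end{proof}

We call vertices and sets \emph{real} if they lie in $U$. The merges that formed a block are recorded by an ordered rooted tree, whose leaves correspond to the vertices of the block and whose inner nodes have two or three children. Guess the list of the unlabelled trees of the real blocks. It is an ordered forest with at most $2k$ nodes, so there are $2^{O(k)}$ candidates. Let $\Pi$ be its set of $3h$ leaves, which we call \emph{names}.

Every block picks at random an entry of the list that equals its own tree. A block is dropped if there is no such entry. Let $W$ be the union of the remaining blocks, and let $\pi\colon W\to\Pi$ send each vertex to the corresponding leaf of the entry picked by its block. With probability at least $e^{-k}$, the real blocks pick distinct entries, and then $\pi$ is bijective on $U$.

A set $F_0\subseteq W$ is \emph{regular} if it is closed and $\pi$ maps it bijectively onto $\Pi$. Thus $U$ is regular. We will later replace the target by other solutions, so we need the following lemma for all regular sets.

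\begin{lemma}\label{lem:regular}
Every regular set $F_0$ is a union of blocks.
\end{lemma}
\begin{proof}
We show by induction that, for every node $t$ of the guessed forest, the vertices of $F_0$ whose names are below $t$ lie in one block. This is clear for leaves. Let $t$ have children $t_1,\dots,t_r$, where $r\in\{2,3\}$, and let $B_1,\dots,B_r$ be the blocks given by the induction hypothesis. All vertices of $B_i$ with names below $t_i$ are in $F_0$.

Consider the triangle that caused the merge $t$ in $B_i$. It has one vertex of $B_i$ below each child of $t$. If $r=2$, its third vertex is in $X$ and hence not in $F_0$. Its vertex below $t_i$ is in $F_0$. Since $F_0$ is closed, so is its vertex below some $t_{i'}$ with $i'\ne i$, and therefore $B_{i'}=B_i$. Thus each of $B_1,\dots,B_r$ equals another one. Since $r\le3$, they are all equal.
\end{proof}

In each hard triangle of the target, choose two vertices of a common block as \emph{core vertices}, and call the third vertex a \emph{page}. Guess which names belong to real core vertices and which belong to real pages. This divides all of $W$ into core vertices and pages, according to their names.

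A \emph{core} is the set of core vertices of a block, if this set is non-empty. A \emph{spine} is a pair of vertices of one core. A page $x$ is \emph{adjacent} to a spine $e$ if $e\cup\{x\}\in\cT$, and it is adjacent to a core if it is adjacent to a spine in that core. Closedness and Lemma~\ref{lem:regular} give:
\begin{equation}\label{eq:page}
  \text{if $F_0$ is regular, then every core adjacent to a page of $F_0$ is contained in $F_0$.}
\end{equation}

\subsection{Conflicts over pages}

Different cores may compete for the same page. We first give some spines a page of their own, so that the remaining conflicts near $U$ are sparse. We then arrange the cores in a hierarchy that contains these conflicts.

Process the pages in a fixed order. Each page $x$ draws a number $\tau(x)$, which equals $t$ with probability $2^{-t-1}$ for $t\in[k]$, and equals $0$ otherwise. If $\tau(x)=t>0$, consider the cores of size $t$ that contain a spine which is adjacent to $x$ and not yet settled. If there are any, choose one uniformly at random, and choose such a spine in it. This spine becomes \emph{settled}, and $x$ becomes its \emph{reserve}.

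Independently, declare each core \emph{alive} with probability $1/2$. A page $x$ is \emph{available} if $\tau(x)=0$ and all cores adjacent to $x$ are alive. Let $P_t$ be the set of available pages that, at the end of the process, are adjacent to an unsettled spine in a real core of size $t$.

\begin{lemma}\label{lem:sparse}
With probability $2^{-O(\kappa)}$, all real pages are available and $|P_t|\le16^tk$ for all $t$.
\end{lemma}
\begin{proof}
Condition on the event that $\tau(x)=0$ for all real pages and that all real cores are alive. This has probability at least $2^{-k}$, and by~\eqref{eq:page} it makes all real pages available.

Fix $t$ and a page $x\notin U$, and let $d$ be the number of non-real cores adjacent to $x$. Let $q$ be the probability that, when its turn comes, $x$ is adjacent to an unsettled spine in a real core of size $t$. Then $\Pr[x\in P_t]\le q2^{-d}\le q/(d+1)$. On the other hand, $x$ settles a spine in a real core of size $t$ with probability at least $2^{-t-1}q/(d+1)$. These cores contain at most $kt/2$ spines, and each is settled at most once. Summing over $x$ and adding the real pages, we get
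\[
  \mathbb E|P_t|\le 2^{t+1}\cdot kt/2+k\le4^tk .
\]
By Markov's inequality, some bound $|P_t|\le16^tk$ fails with probability at most $\sum_{t\ge1}4^{-t}=1/3$.
\end{proof}

Guess the names of the real pages whose spine in the target is settled. Available pages with these names are \emph{free}, and the other available pages are \emph{shared}. A triangle is \emph{usable} if it consists of a settled spine and a free page, or of an unsettled spine and a shared page. The hard triangles of the target are usable. Note that distinct settled spines have distinct reserves, and that a reserve is neither free nor shared. Let $J$ be the bipartite graph that joins a core $K$ to a shared page $x$ if some usable triangle has page $x$ and its spine in $K$.

For every shared page $x$ and every $t\in[k]$, \emph{mark} the pair $(x,t)$ independently with probability $32^{-t}$. A core $K$ \emph{points} to $x$ if $Kx\in E(J)$ and $(x,|K|)$ is marked. In that case we draw an arc from $K$ to every $J$-neighbor of $x$. Let $\up(K)$ be the set of cores reachable from $K$ along arcs, including $K$ itself. Two cores are \emph{comparable} if one reaches the other, and a \emph{chain} is a set of pairwise comparable cores. Every non-empty chain is contained in $\up(K)$ for one of its members $K$.

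\begin{lemma}\label{lem:chains}
With probability $2^{-O(\kappa)}$, the following hold.
\begin{enumerate}
\item[(a)] Real cores point only to real pages, and hence reach only real cores.
\item[(b)] The $J$-neighbors of every real shared page form a chain.
\item[(c)] For every real core $K$, the set $\up(K)$ is a chain.
\end{enumerate}
\end{lemma}
\begin{proof}
Join two real cores if they have a common real neighbor in $J$, and take a depth-first search forest of this graph. By~\eqref{eq:page}, the $J$-neighbors of a real page are real. They form a clique in this graph, so they lie on one path from a root. For every real core $K$ that is not a root, choose a real page $c(K)$ joined in $J$ to both $K$ and its parent. Then $c(K)\in P_{|K|}$. With probability at least
\[
  32^{-k}\prod_{t\ge1}(1-32^{-t})^{16^tk}\ge32^{-k}e^{-2k},
\]
the marked pairs $(x,t)$ with $x\in P_t$ are exactly the pairs $(c(K),|K|)$. Assume this. Then (a) holds. Moreover, every real core has an arc to its parent, which gives (b).

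For (c), contract every edge of the forest whose ends reach each other. An arc from a real core leads to an ancestor or a descendant of that core. In the second case, the whole tree path between its ends has been contracted. Thus $\up(K)$ is the union of the contracted nodes on the path from $K$ to its root, and this is a chain.
\end{proof}

From now on, the graph $J$, the pointers and the sets $\up(K)$ stay fixed. To \emph{discard} a core or a page means to declare all triangles involving it unusable. Discard every core $K$ for which $\up(K)$ is not a chain, and every shared page whose $J$-neighbors do not form a chain. Nothing real is discarded.

We use weights to force other solutions to respect the pointers as well. Start with $w=0$ on $V$. Whenever a core $K$ points to a page $x$, add $1$ to $w(x)$ and subtract $1$ from the weight of the first vertex of $K$.

\begin{lemma}\label{lem:weight}
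We have $w(U)=0$. If $F_0$ is regular, $w(F_0)=0$, and $K\subseteq F_0$ is a core, then all cores of $\up(K)$ are contained in $F_0$.
\end{lemma}
\begin{proof}
Let $F_0$ be regular. By~\eqref{eq:page}, every pointer to a page in $F_0$ comes from a core in $F_0$. So $-w(F_0)$ is the number of pointers from cores in $F_0$ to pages outside $F_0$. For $U$ this number is zero, by Lemma~\ref{lem:chains}(a). Whenever it is zero, \eqref{eq:page} shows that no arc leaves the cores of $F_0$.
\end{proof}

\subsection{Levels}

Let $\nu_0=\kappa$, and let $\nu_i=\max(1,\lceil\log_2\nu_{i-1}\rceil)$ for $i=1,2,3$. We divide the real cores into four levels. Start with $L=\emptyset$. In phase $i=1,2,3$, repeat the following step as long as some real core $K$ has more than $\nu_i$ vertices in the cores of $\up(K)\setminus L$: call $K$ a \emph{generator} of level $i$, give level $i$ to the cores of $\up(K)\setminus L$, and add them to $L$. The set $L$ is always closed under reachability, so $K$ itself receives level $i$. Phase $i$ creates at most $k/\nu_i$ generators.

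After this, the real cores outside $L$ have size at most $\nu_3$, and a chain contains at most $\nu_3$ of them. The \emph{degree} of a core is its number of $J$-neighbors that have not been discarded. By Lemma~\ref{lem:sparse}, the degrees of the real cores outside $L$ sum to at most $\nu_3\sum_{t\le\nu_3}|P_t|\le2\nu_316^{\nu_3}k$. Hence at most $k/\nu_3$ of them have degree greater than
\[
  \delta=2\nu_3^2\,16^{\nu_3}.
\]
We extend phase~3 by making each such core a generator, unless it has entered $L$ in the meantime. The real cores that are still outside $L$ receive level~4. For $i\le3$, the number $j_i$ of generators of level $i$ satisfies
\begin{equation}\label{eq:j}
  j_i\le2k/\nu_i .
\end{equation}

A real core vertex has the level of its core, and a real page has the level of its spine in the target. Guess $j_1,j_2,j_3$, and guess for each name the level of the real vertex with that name. Through the names, this assigns a level to every vertex of $W$ and to every core. We then clean up as follows.
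\begin{itemize}
\item Declare unusable every triangle whose page and spine have different levels.
\item For each $i\in[4]$, discard every core $K$ of level $i$ for which the cores of level $i$ in $\up(K)$ have more than $\nu_{i-1}$ vertices in total.
\item Discard every core of level~4 whose degree exceeds $\delta$.
\end{itemize}
By the construction of the levels, the hard triangles of the target remain usable. Since the neighbors of a surviving shared page form a chain, we also have:
\begin{equation}\label{eq:small}
\begin{gathered}
  \text{at level $i$, every surviving core has at most $\nu_{i-1}$ vertices, and}\\
  \text{every shared page lies in at most $\nu_{i-1}^2$ usable triangles.}
\end{gathered}
\end{equation}

\subsection{Folding the last level}

Our next aim is to map level~4 onto a set of at most $k$ values, in such a way that cores with the same image are interchangeable. Let $J_4$ be the subgraph of $J$ induced by the surviving cores of level~4 and the shared pages that form usable triangles with them.

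Every connected subgraph $Q$ of $J_4$ that contains a core has a \emph{top}, meaning a core of $Q$ that is reached by all cores of $Q$. To see this, choose $K$ in $Q$ with $|\up(K)|$ minimum. Suppose that $K'$ reaches $K$ and that $K''$ has a common neighbor with $K'$ in $Q$. Either $K''$ reaches $K'$, and hence $K$, or $K''$ lies in the chain $\up(K')$ and is comparable with $K$. In the second case, the choice of $K$ implies that $K''$ reaches $K$. By connectivity, $K$ is a top.

We build a rooted forest on the nodes of $J_4$. For a component that contains a core, take a top as the root, delete it, and attach below it the trees built recursively for the remaining components. A component that consists of one page becomes a leaf. This forest has the following properties.
\begin{itemize}
\item Every page is a descendant of all its neighbors in $J_4$, and its parent is one of them.
\item The ancestors of a core $K$ lie in $\up(K)$. Hence a path from a root contains at most $\nu_3$ cores. Also, by~\eqref{eq:page} and Lemma~\ref{lem:chains}(a), the ancestors of real nodes are real.
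\item A core has at most $\delta$ children, since each child subtree contains one of its neighbors.
\end{itemize}
Every tree therefore has at most $(\delta+1)^{\nu_3}=2^{O(\nu_3^2)}$ nodes.

Order the children of every node and the vertices of every core. The \emph{type} of a node is the isomorphism class of the following ordered structure: its subtree, the vertices of the cores in the subtree, the settled spines in these cores, and the usable triangles that have a shared page and a spine in these cores. The pages of these triangles belong to the subtree. The type of a node determines the type of its $i$-th child. There are at most $2^{2^{O(\nu_3^2)}}$ types. Since $\nu_3^2=o(\log\log\kappa)$, this number is $O(\kappa)$.

We can therefore guess, for all types $\vartheta$ at once, the number $m_\vartheta$ of real nodes of type $\vartheta$. Introduce $m_\vartheta$ \emph{colors} of type $\vartheta$. Nodes whose type has $m_\vartheta=0$ stay uncolored, and so do their descendants. None of these nodes is real. The other nodes are colored from the top down. Each root receives an independent random color of its type. The $i$-th child of a node of color $c$ receives the color $\Phi(c,i)$, where $\Phi$ is a table of independent random colors of the appropriate types. The same table is used in all trees.

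Expose the colors of the real nodes from the top down. As long as they are distinct, each further real node is a root or uses a new entry of $\Phi$, so its color is uniform and independent of the earlier ones. Thus, with probability $\prod_\vartheta m_\vartheta!/m_\vartheta^{m_\vartheta}\ge e^{-k}$, every color is used by exactly one real node. Assume this.

For a colored page $x$, let $\phi(x)$ be its color. For the $i$-th vertex $v$ of a core of color $c$, let $\phi(v)=(c,i)$. Let $\Gamma$ be the set of values of $\phi$. Then $\phi$ maps the real vertices of level~4 bijectively onto $\Gamma$.

Let $e\cup\{x\}$ be a usable triangle with $e$ in a colored core $K$, where $x$ is free or colored. For a core $K'$ with the same color as $K$, let $e'\subseteq K'$ be the spine with $\phi(e')=\phi(e)$. We define the \emph{lift} of $e\cup\{x\}$ to $K'$ as follows. If $K'=K$, it is the triangle itself. Otherwise there are two cases.
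\begin{itemize}
\item If $x$ is free, then $e$ is settled, and so is $e'$. The lift consists of $e'$ and its reserve.
\item If $x$ is shared, let $x'$ be the page below $K'$ that corresponds to $x$ below $K$. The lift is the usable triangle $e'\cup\{x'\}$. Since the same table colors both subtrees, $\phi(x')=\phi(x)$.
\end{itemize}

\begin{lemma}\label{lem:lift}
Consider a set of such triangles that have distinct pages, and whose spines and shared pages have pairwise disjoint images under $\phi$. Then all their lifts are pairwise disjoint.
\end{lemma}
\begin{proof}
Lifts of different triangles have disjoint spines and different shared pages, because their $\phi$-values differ. Lifts of one triangle to different cores have disjoint spines. Suppose that two of them had the same shared page. Then both cores would be ancestors of this page, so one would be a proper ancestor of the other. This is impossible, as they have the same type. Finally, a free page is used only by the original triangle that contains it, and a reserve is used only with its own spine.
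\end{proof}

\subsection{Algorithm}

We now complete the selection system, which has the weights $w$ defined above. Its tokens are
\begin{itemize}
\item the elements of $[u]$, $\Lambda$ and $\Gamma$;
\item a token $\serve(a)$ for every name $a\in\Pi$;
\item tokens $\cover(a)$ and $\seed(a)$ for every name $a$ of a core vertex of level at most~3;
\item a token $(i,r)$ for every $i\in[3]$ and $r\in[j_i]$.
\end{itemize}
These are $O(\kappa)$ tokens in total. In addition to the easy items we create \emph{hard items}. Each hard item serves one vertex $v\in W$, and has the token $\serve(\pi(v))$ as well as the tokens listed below.

\paragraph*{Level 4.}
Every vertex of a colored core is served by a \emph{core item} with no further tokens. Let $T=e\cup\{x\}$ be a usable triangle with $e$ in a colored core and with $x$ free or colored. For every piece $(T,C)$ there is a \emph{page item} serving $x$. It has the tokens $C\cup\phi(e)$, and also $\phi(x)$ if $x$ is shared. These items, like the easy ones, have empty guards.

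\paragraph*{Levels 1--3.}
Number the usable triangles containing each shared page. For a usable triangle $T=e\cup\{x\}$ of level $i\le3$, define a guard $G_T$ as follows. It contains the pair of names $\pi(e)$ as one symbol. If $x$ is shared, it also contains the symbol $(\pi(x),r)$, where $r$ is the number of $T$ at $x$. The following items are associated with $T$, and all have the guard $G_T$.
\begin{itemize}
\item For every piece $(T,C)$, a \emph{page item} serves $x$. It has the tokens $C$ and $\cover(a)$ for $a\in\pi(e)$.
\item For every $v\in e$, a \emph{core item} serves $v$. It has no further tokens.
\item Let $K$ be the core containing $e$. For every $v\in e$, every $r\in[j_i]$, and every set $Y$ of vertices with distinct names from the cores of level $i$ in $\up(K)$, there is a further core item serving $v$. It has the tokens $(i,r)$ and $\seed(a)$ for $a\in\pi(Y)$. We call it a \emph{seed of level $i$}, and say that it \emph{reports} $Y$.
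\end{itemize}
There are at most $2^\kappa$ choices of $Y$ for each $K$, so the system has size $O^*(2^{O(\kappa)})$. Every selection contains exactly $j_i$ seeds of level $i$.

A set $\sigma$ of symbols is \emph{proper} if its pairs of names are pairwise disjoint, and it contains at most one symbol $(a,r)$ for each page name $a$.

\begin{lemma}\label{lem:complete}
Some selection obeys a proper set of symbols.
\end{lemma}
\begin{proof}
Take the easy items that encode the target. For each hard piece, take its page item and two core items serving its spine; at levels 1--3, use the core items associated with this triangle. In the $r$-th generator of level $i$, replace one core item by the seed with token $(i,r)$ that reports the vertices which this generator added to $L$. Every token is used once, and the served set has weight $w(U)=0$. The union of the guards is proper because $\pi$ is injective on $U$.
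\end{proof}

We will remove the guards one level at a time. Let $i\le3$, and let $Z\subseteq W$ be a set that $\pi$ maps bijectively onto the names of the core vertices of level $i$. To \emph{fix level $i$ to $Z$} is to delete all items of level $i$ whose spine is not contained in $Z$, and to empty the guards of the remaining items of level $i$.

\begin{lemma}\label{lem:sound}
Suppose that some of the levels $1,2,3$, possibly none, have been fixed. Consider a selection that obeys a proper set $\sigma$, and let $F_0$ be the set served by its hard items. Then a solution can be constructed from it in polynomial time. Moreover, $F_0$ is regular and $w(F_0)=0$.
\end{lemma}
\begin{proof}
The $\serve$ tokens show that $\pi$ maps $F_0$ bijectively onto $\Pi$, so $|F_0|=3h$. Since $w$ vanishes outside $W$, we have $w(F_0)=0$. By Lemma~\ref{lem:easy}, it remains to cover $F_0$ by disjoint triangles within $V_0$ that all meet $F_0$ and that include the triangles of the selected page items. We give the latter the labels of their items, and give the others no labels. Different levels use different cores, pages and reserves, so we can treat them separately.

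\emph{A level fixed to $Z$.} By the $\cover$ tokens, the spines of the selected page items partition $Z$. Their pages are distinct, since served sets are disjoint. So their triangles are disjoint and cover all served vertices of this level.

\emph{A level $i\le3$ that has not been fixed.} Consider the triangles associated with the selected items of this level. If two of their spines intersect, then they lie in one core and their pairs of names intersect. Since $\sigma$ is proper, these pairs are equal, and so are the spines. Thus the spines are pairwise equal or disjoint. Also, a shared page lies in at most one triangle whose guard is contained in $\sigma$.

By the $\cover$ tokens, distinct page items have distinct spines. Take their triangles. For each other spine of a selected item, add one triangle: the spine with its reserve if it is settled, and the triangle of one of its selected items otherwise. Free pages occur only in the triangles of page items, and no shared page or reserve occurs twice. This is the required packing.

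\emph{Level 4.} By the tokens in $\Gamma$, the triangles of the selected page items satisfy the hypothesis of Lemma~\ref{lem:lift}, and the $\phi$-value of every served core vertex occurs in one of their spines. Hence every served core vertex lies in a lift, and so does every served page. Take all lifts that meet $F_0$.
\end{proof}

\begin{lemma}\label{lem:round}
Let $i\le3$. Suppose that exactly the levels below $i$ have been fixed, and that some selection obeys a proper set. In randomized time $O^*(2^{O(\kappa)})$ one can compute a list of sets $Z$ such that, with probability at least $1/2$, the following holds for one of them: after fixing level $i$ to $Z$, some selection still obeys a proper set.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of symbols that still occur in guards. They belong to levels $i,\dots,3$. By~\eqref{eq:small}, each name occurs in at most $\nu_{i-1}^2$ symbols, so $|\Sigma|\le k\nu_{i-1}^2$. Apply Theorem~\ref{thm:rep} with $j=j_i$, designating only the seeds of level $i$ as seeds. With $\varepsilon=\nu_{i-1}^{-2}$, inequality~\eqref{eq:j} gives
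\[
  N=\sum_{t\le4j_i}\binom{|\Sigma|}{t}\le\varepsilon^{-4j_i}(1+\varepsilon)^{|\Sigma|}\le2^{8j_i\nu_i}e^k\le2^{16k}e^k .
\]
So the list $\cL$ is computed in time $O^*(2^{O(\kappa)})$. For each member of $\cL$, output the union $Z$ of the sets reported by its seeds.

With probability at least $1/2$, some selection obeys a proper set and has its seeds of level $i$ listed in $\cL$. This selection need not encode the target. However, Lemma~\ref{lem:sound} shows that its set $F_0$ is regular and has weight zero. The cores in which its seeds serve a vertex are contained in $F_0$ by Lemma~\ref{lem:regular}, so $Z\subseteq F_0$ by Lemma~\ref{lem:weight}. By the $\seed$ tokens, $\pi$ maps $Z$ bijectively onto the names of the core vertices of level $i$. Hence $Z$ is exactly the set of core vertices of level $i$ in $F_0$.

Every selected item of level $i$ has its spine in $F_0$, by Lemma~\ref{lem:regular} for core items and by~\eqref{eq:page} for page items. These spines therefore lie in $Z$, and the selection survives when level $i$ is fixed to $Z$.
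\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labelled}]
Construct the selection system. All its random steps succeed with probability $2^{-O(\kappa)}$, and then Lemma~\ref{lem:complete} applies. For $i=1,2,3$, apply Lemma~\ref{lem:round}, guess a set $Z$ from the list, and fix level $i$ to $Z$. If these three rounds succeed, then a selection still exists and all guards are empty. Find a selection by Corollary~\ref{cor:find}. It obeys the proper set $\emptyset$, so Lemma~\ref{lem:sound} turns it into a solution.

One run takes time $O^*(2^{O(\kappa)})$, and the inverse of its success probability is $O^*(2^{O(\kappa)})$. Repeating it this many times proves the theorem.
\end{proof}

\thmmain*
\begin{proof}
Apply Theorem~\ref{thm:labelled} with $\Lambda=\emptyset$ and the pieces $(T,\emptyset)$ for $T\in\cT$.
\end{proof}

\section{Cluster Subgraph above Matching}\label{sec:cluster}

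For a graph $G'$ and a set $S\subseteq V(G')$, let $\rho(S)=|S|+\MM(G'-S)$. This is the matching number of the graph obtained from $G'$ by attaching a new leaf to every vertex of $S$, since some maximum matching of that graph uses all the new edges. In particular, $\rho$ is monotone.

\begin{lemma}\label{lem:witness}
If $\rho(S)\ge\MM(G')+g$ for an integer $g\ge0$, then some $F\subseteq S$ with $|F|\le2g$ satisfies $\rho(F)\ge\MM(G')+g$.
\end{lemma}
\begin{proof}
Attach the leaves to $S$, start with a maximum matching of $G'$, and augment it $g$ times. Each augmentation covers two new vertices, so at most $2g$ of the new leaves are covered at the end. Let $F$ be the set of their neighbors.
\end{proof}

\thmcluster*
\begin{proof}
Assume that $k\ge1$. Following~\cite{EKW}, compute a maximal packing of $K_4$'s. Each $K_4$ has six edges and meets at most four edges of a maximum matching. So if there are at least $k/2$ of them, we accept. Otherwise their vertex set $R$ has size less than $2k$, the graph $G'=G-R$ is $K_4$-free, and $\ell-\MM(G')\le3k$.

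A \emph{configuration} is a set of disjoint cliques of $G$ that covers $R$, in which every clique either meets $R$ or is a triangle of $G'$. Cliques of size one are allowed. For a configuration, let $S$ be the set of vertices of $G'$ that it covers, and put
\[
  p=\sum_{C}\left(\binom{|C|}{2}-|C\setminus R|\right)\ge0,
\]
where the sum is over its cliques that meet $R$. Together with a maximum matching of $G'-S$, the configuration has $p+\rho(S)$ edges. Every set of disjoint cliques, after adding singletons for the uncovered vertices of $R$, consists of a configuration, a matching of $G'-S$, and isolated vertices. Apply Lemma~\ref{lem:witness} with $g=\max(0,\ell-p-\MM(G'))\le3k$, and use the monotonicity of $\rho$ for the converse. We find that the instance is positive if and only if some configuration covers a set $F\subseteq V(G')$ with $|F|\le6k$ and $p+\rho(F)\ge\ell$.

Enumerate the sequence $(a_i,b_i)_{i\in[r]}$ of the sizes $(|C\cap R|,|C\setminus R|)$ of the cliques that meet $R$. We have $a_i\ge1$, $\sum_ia_i=|R|$ and $b_i\le3$, so there are $2^{O(k)}$ sequences, and each determines $p$. Also enumerate integers $0\le k'\le6k$ and $\mu\ge0$ such that $p+k'+\mu\ge\ell$ and $d=|V(G')|-k'-2\mu\ge0$. For each choice, we must decide whether some configuration with these sizes covers a set $F$ of size $k'$ such that $G'-F$ has a matching of size $\mu$.

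Let $V=V(G')$. Add to $G'$ an independent set $V^+$ of $d$ vertices, each adjacent to all of $V$. For $|F|=k'$, the graph $G'-F$ has a matching of size $\mu$ exactly when $(V\setminus F)\cup V^+$ induces a graph with a perfect matching. Let $A$ be the Tutte matrix of the enlarged graph, that is, its skew-symmetric adjacency matrix with one variable for each edge. Evaluate $A$ at random elements of a large field, and define $D$ by~\eqref{eq:rep}; if no set is feasible, skip this choice. Every feasible set of size $k'$ has the required property, and a fixed set with this property is feasible with high probability.

Let $\cT$ be the set of triangles of $G'$, and let $\Lambda$ be the disjoint union of $R$ and $[r]$. The pieces are $(T,\emptyset)$ for $T\in\cT$, and
\[
  \bigl(C\setminus R,\ (C\cap R)\cup\{i\}\bigr)
\]
for every $i\in[r]$ and every clique $C$ of $G$ with sizes $(a_i,b_i)$. If $|C\setminus R|=3$, then $C\setminus R\in\cT$, so this is an instance of \textsc{Labelled Triangle Cover}. Its sets of disjoint pieces whose labels partition $\Lambda$ correspond to the configurations with the given sizes. The instance has size $O^*(2^{O(k)})$, and $k'+|\Lambda|\le10k$. Theorem~\ref{thm:labelled}, repeated a constant number of times, completes the proof.
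\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have given single-exponential algorithms for \textsc{Delta-matroid Triangle Cover} and for \textsc{Cluster Subgraph} above the matching number. The exponent in Theorem~\ref{thm:rep} does not depend on the rank of the delta-matroid, so that theorem may be useful for other problems where truncation is unavailable.

Several questions remain. The constants in our exponents are large, and the algorithm uses exponential space. Is there a direct sieve with a small base and polynomial space? Our algorithm is also randomized, so the derandomization question of~\cite{EKW} stays open. Finally, Eiben et al.\ solve \textsc{Strong Triadic Closure} above the matching number in $O^*(k^{O(k)})$ time on $K_4$-free graphs. That problem requires covering by longer strong cycles as well as triangles. We have not extended our method to such cycles, and it would be interesting to obtain a single-exponential bound there too.

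\end{document}
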